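\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{axiom-ce}{Component Efficiency (\textbf{CE})}
\newtheorem*{axiom-eg}{Equal Gains under $p$ (\textbf{EG}$(p)$)}

\newcommand{\bce}{\mathrm{BCE}}
\newcommand{\CE}{\textbf{CE}}
\newcommand{\EG}{\textbf{EG}}

\begin{document}

\title{Threats and Equal Gains in Networks with Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fairness and balanced contributions ask two linked players to lose equally from each other's threats: deleting their link in the first case, leaving the network in the second. With externalities, each axiom is known to determine a component-efficient allocation rule. We consider all threats in which a player severs a random set of her links, with a distribution that may depend on the links she has. Equal gains is compatible with component efficiency if and only if each link has a fixed probability with which either endpoint deletes only that link, withdrawing completely otherwise. We give the resulting rules in closed form. For the balanced-contributions rule (the BCE rule), this yields a dividend representation and a marginal-contribution formula, and it identifies exactly the pairs of players whose contributions are balanced. Bargaining along a spanning forest implements all of these rules. The classification does not extend to threats that depend on the entire network.
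\end{abstract}

%% ============================================================
\section{Introduction}\label{sec:intro}
%% ============================================================

The value of \citet{myerson1977a} for games on a communication network is determined by component efficiency and an equal gains principle. The principle has two classical versions. \emph{Fairness} evaluates the threat of deleting one link, and \emph{balanced contributions} \citep{myerson1980} evaluates the threat of deleting all of one's links. The two versions select the same rule even if the worth of a component depends on its internal links \citep{jackson1996,slikker2007}.

They part ways once components affect each other. Building on \citet{feldman1996}, \citet{navarro2007} proved that fairness still determines a component-efficient rule, the FCE rule. \citet{huettner2026} proved the same for balanced contributions between linked players and obtained a different rule, the BCE rule.\footnote{\citet{casajus2025} study another notion of balanced contributions, for partition function form games, in which a player is removed from the game by a restriction operator.} He defines this rule recursively, and asks whether it has a dividend representation, a marginal-contribution formula, or an implementation by negotiations on a tree.

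With externalities, then, the choice of threat matters. Take Huettner's example, in which the component of player~$3$ earns one unit whenever players $1$ and $2$ are linked. Suppose that a threatening player deletes just the contested link with probability $\lambda$ and withdraws otherwise. In the network $\{12,13\}$, equal gains gives player~$3$ an advantage of $\lambda$ over the others. In the triangle the advantage is $\lambda^2$. Hence averaging the FCE and BCE rules does not solve the mixed axiom, and it is not evident that a solution exists on larger networks. Many other threats are conceivable, such as severing half of one's links, or each further link independently.

We determine which threats are possible (Theorem~\ref{thm:main}). A player may sever any random set of her links that includes the contested one, in a way that depends on the two players and on the links she currently has. Such threats are compatible with component efficiency exactly if they mix single-link deletion and withdrawal, with one probability $\lambda_{ij}$ per link. The theorems of Navarro and Huettner are the cases $\lambda\equiv1$ and $\lambda\equiv0$. For every $\lambda$, we give the rule by an explicit formula.

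Uniqueness is Myerson's argument. For existence, we exhibit a basis of worth functions on which the equal gains equations can be checked by inspection, and we compute the coordinates in this basis. They play the role of the dividends of \citet{harsanyi1959}. Necessity rests on the observation that a threat which leaves two players connected must be used by both with the same probability.

Section~\ref{sec:prelim} defines threats and axioms, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:properties} derives a marginal-contribution formula for the BCE rule, determines when this rule balances non-adjacent players, and shows that threats depending on the entire network lead to further rules. Section~\ref{sec:bargaining} gives a bargaining implementation. Together, these results address all three of Huettner's questions.

%% ============================================================
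\section{Preliminaries}\label{sec:prelim}
%% ============================================================

Let $N=\{1,\dots,n\}$ with $n\ge3$. A \emph{network} $g$ is a set of links $ij=\{i,j\}$ between distinct players, and $g^S$ is the set of all links within $S\subseteq N$. We write $g|_S=g\cap g^S$, $g_{-D}=g|_{N\setminus D}$, $g_{-j}=g_{-\{j\}}$, and $g-ij=g\setminus\{ij\}$. The links of player $j$ form the set $g_j=g\setminus g_{-j}$. The set of components of $g$, isolated players included, is $N/g$.

An \emph{embedded component} is a pair $(C,g)$ with $C\in N/g$. As in \citet{navarro2007}, a \emph{worth function} $w$ assigns a real number $w(C,g)$ to each embedded component. If $X$ is a union of components of $g$, then $w(X,g)$ denotes the sum of their worths; in particular $w(\emptyset,g)=0$. An \emph{allocation rule} $\varphi$ assigns a vector $\varphi(w,g)\in\mathbb R^N$ to each $w$ and $g$. It is \emph{symmetric} if it commutes with all permutations of the players.

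\begin{axiom-ce}
For all $w$, $g$, and $C\in N/g$, we have $\sum_{i\in C}\varphi_i(w,g)=w(C,g)$.
\end{axiom-ce}

\subsection{Threats and equal gains}

A \emph{threat system} $p$ specifies, for each network $g$ and each ordered pair $(j,i)$ with $ij\in g$, a probability distribution $p_{ji}(g,\cdot)$ on the networks $h$ with
\[
g_{-j}\subseteq h\subseteq g-ij .
\]
This is the network that results when $j$ breaks with $i$. The system is \emph{local} if, for each $(j,i)$, the distribution of the severed set $g\setminus h$ depends on $g$ only through $g_j$. We assume no anonymity and no relation between $p_{ji}$ and $p_{ij}$.

\begin{axiom-eg}
For all $w$, $g$, and $ij\in g$,
\begin{equation}\label{eq:eg}
\varphi_i(w,g)-\sum_h p_{ji}(g,h)\,\varphi_i(w,h)
=\varphi_j(w,g)-\sum_h p_{ij}(g,h)\,\varphi_j(w,h).
\end{equation}
\end{axiom-eg}

We call $p$ \emph{compatible} if some allocation rule satisfies \CE{} and \EG$(p)$.

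Let $\lambda\in[0,1]^{g^N}$ assign a number $\lambda_{ij}=\lambda_{ji}$ to each possible link. In the local threat system $p^\lambda$, player $j$'s threat against $i$ leads to $g-ij$ with probability $\lambda_{ij}$ and to $g_{-j}$ with probability $1-\lambda_{ij}$. For $\lambda\equiv1$, axiom \EG$(p^\lambda)$ is fairness. For $\lambda\equiv0$, it is balanced contributions on links:
\begin{equation}\label{eq:bc}
\varphi_i(w,g)-\varphi_i(w,g_{-j})=\varphi_j(w,g)-\varphi_j(w,g_{-i}).
\end{equation}
The known results read as follows. Our proofs do not use them.

\begin{theorem}[\citealp{navarro2007}; \citealp{huettner2026}]\label{thm:known}
For $\lambda\equiv1$ and for $\lambda\equiv0$, exactly one allocation rule satisfies \CE{} and \EG$(p^\lambda)$. These are the FCE rule and the BCE rule, respectively.
\end{theorem}

The uniqueness argument of \citet{myerson1977a} applies to every threat system.

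\begin{lemma}\label{lem:unique}
For each $p$ and $w$, the equations of \CE{} and \EG$(p)$ have at most one solution $\varphi(w,\cdot)$. If $w$ vanishes on all subnetworks of $g$, this solution has $\varphi(w,g)=0$.
\end{lemma}

\begin{proof}
Use induction on $|g|$. By \eqref{eq:eg}, the payoffs in proper subnetworks determine the payoff difference along each link of $g$, hence all differences within a component. Then \CE{} determines the payoffs. If $w$ vanishes on all subnetworks, these differences and totals are zero.
\end{proof}

%% ============================================================
\section{Main Result}\label{sec:main}
%% ============================================================

\subsection{Construction of the rules}

Fix $\lambda\in[0,1]^{g^N}$. For a set $A$ of links, put $\lambda^A=\prod_{e\in A}\lambda_e$, with $\lambda^\emptyset=1$. The \emph{support} $V(K,h)$ of an embedded component $(K,h)$ consists of the members of $K$ and all players who have a link in $h$. We will use the following fact repeatedly:
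\begin{equation}\label{eq:support}
\text{if $i\in K$ and $j\in V(K,h)\setminus\{i\}$, then $j$ has a link in $h$.}
\end{equation}
Indeed, if $j\in K$, then $K$ is a component of $h$ with at least two players; otherwise the fact holds by definition. Set
\[
m_{K,h}(g)=\begin{cases}\lambda^{g|_{V(K,h)}\setminus h}&\text{if }h\subseteq g,\\0&\text{otherwise,}\end{cases}
\qquad
u_{K,h}(C,g)=\begin{cases}m_{K,h}(g)&\text{if }K\subseteq C,\\0&\text{otherwise.}\end{cases}
\]
In the worth function $u_{K,h}$, the component containing $K$ earns one unit once $h$ is present, and each additional link $e$ inside the support discounts this unit by $\lambda_e$. For $\lambda\equiv1$, these are network analogues of the unanimity games of \citet{myerson1977b}.

The \emph{dividend} of $(K,h)$ in a worth function $w$ is
\begin{equation}\label{eq:dividend}
\Delta_w(K,h)=\sum_{f\subseteq h}(-1)^{|h\setminus f|}\,\lambda^{h\setminus f}
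\sum_{T\subseteq V(K,h)}(-1)^{|V(K,h)\setminus T|}\;w(K\cap T,\,f|_T).
\end{equation}
This is well defined because no link of $f|_T$ leaves $K\cap T$. The rule $\varphi^\lambda$ divides each discounted dividend equally within $K$:
\begin{equation}\label{eq:rule}
\varphi^\lambda_i(w,g)=\sum_{(K,h):\ i\in K,\ h\subseteq g}\lambda^{g|_{V(K,h)}\setminus h}\;\frac{\Delta_w(K,h)}{|K|}.
\end{equation}

\begin{lemma}\label{lem:basis}
The functions $u_{K,h}$ form a basis of the space of worth functions, and $w=\sum_{(K,h)}\Delta_w(K,h)\,u_{K,h}$ for every $w$.
\end{lemma}

\begin{proof}
We have $u_{K,h}(C,g)=0$ unless $h\subseteq g$, and $u_{K,h}(C,h)$ is $1$ for $C=K$ and $0$ otherwise. If embedded components are ordered by their number of links, the matrix of these values is triangular with unit diagonal. So the functions form a basis.

By linearity, it remains to show that for $w=u_{K',h'}$, the number \eqref{eq:dividend} is $1$ if $(K',h')=(K,h)$ and $0$ otherwise. Write $V=V(K,h)$ and $V'=V(K',h')$. The term $u_{K',h'}(K\cap T,f|_T)$ vanishes unless $K'\subseteq K$, $h'\subseteq f$, and $V'\subseteq T$. Under these conditions it equals $\lambda^{f|_{V'}\setminus h'}$, which does not depend on $T$. The alternating sum over $T$ therefore vanishes unless $K'\subseteq K$, $h'\subseteq f$, and $V'=V$, in which case it equals $\lambda^{f\setminus h'}$. If $K'\subseteq K$ and $V'=V$, we are left with
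\[
\sum_{f:\ h'\subseteq f\subseteq h}(-1)^{|h\setminus f|}\lambda^{h\setminus f}\lambda^{f\setminus h'}
=\lambda^{h\setminus h'}\sum_{f:\ h'\subseteq f\subseteq h}(-1)^{|h\setminus f|}.
\]
This is $1$ for $h'=h$ and $0$ otherwise. Finally, $h'=h$ and $K'\subseteq K$ imply $K'=K$.
\end{proof}

\begin{lemma}\label{lem:existence}
The rule $\varphi^\lambda$ satisfies \CE{} and \EG$(p^\lambda)$.
\end{lemma}

\begin{proof}
The rule and the axioms are linear in $w$, so let $w=u_{K,h}$. By Lemma~\ref{lem:basis}, the payoff $x_i(g)=\varphi^\lambda_i(w,g)$ is $m_{K,h}(g)/|K|$ for $i\in K$ and $0$ for $i\notin K$. If $h\subseteq g$, then $K$ lies in one component of $g$; otherwise all worths and payoffs at $g$ vanish. This gives \CE.

For $ij\in g$, we claim that
\begin{equation}\label{eq:loss}
x_i(g)-\lambda_{ij}\,x_i(g-ij)-(1-\lambda_{ij})\,x_i(g_{-j})
=\begin{cases}m_{K,h}(g)/|K|&\text{if }ij\in h|_K,\\0&\text{otherwise.}\end{cases}
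\end{equation}
The right-hand side is symmetric in $i$ and $j$, so the claim implies \EG$(p^\lambda)$. Both sides vanish if $i\notin K$ or $h\not\subseteq g$. Let $i\in K$ and $h\subseteq g$.

If $ij\in h$, then $j\in K$, and neither $g-ij$ nor $g_{-j}$ contains $h$. The left-hand side is $x_i(g)$.

If $ij\notin h$ and $j\in V(K,h)$, then $x_i(g_{-j})=0$ by \eqref{eq:support}, and $x_i(g)=\lambda_{ij}\,x_i(g-ij)$ by the definition of $m_{K,h}$. The left-hand side is $0$.

If $j\notin V(K,h)$, then $g$, $g-ij$, and $g_{-j}$ agree on $V(K,h)$. The three payoffs coincide, and the left-hand side is again $0$.
\end{proof}

\subsection{The compatible local threats are the mixtures of link deletion and withdrawal}

\begin{theorem}\label{thm:main}
A local threat system $p$ is compatible if and only if $p=p^\lambda$ for some $\lambda\in[0,1]^{g^N}$. In this case, the rule $\varphi^\lambda$ of \eqref{eq:dividend}--\eqref{eq:rule} is the unique allocation rule satisfying \CE{} and \EG$(p)$.

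Moreover, distinct vectors $\lambda$ give distinct rules, and $\varphi^\lambda$ is symmetric if and only if $\lambda$ is constant.
\end{theorem}

Thus the symmetric rules form a one-parameter family that joins the BCE rule to the FCE rule. For $\lambda\equiv0$, formula \eqref{eq:rule} is a dividend representation of the BCE rule. The necessity part of the theorem follows from a lemma that does not need locality.

\subsection{Threats that do not separate}

\begin{lemma}\label{lem:necessity}
Let $p$ be any compatible threat system, and let $ij\in g$.
\begin{enumerate}
\item[(a)] If $i$ and $j$ lie in the same component of $h$, then $p_{ji}(g,h)=p_{ij}(g,h)$.
\item[(b)] Suppose that $i$ and $j$ each have at least two links in $g$ and that neither is a cut vertex of their component. Then there is a number $\mu\in[0,1]$ with
\[
p_{ji}(g,g-ij)=p_{ij}(g,g-ij)=\mu,\qquad p_{ji}(g,g_{-j})=p_{ij}(g,g_{-i})=1-\mu .
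\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not, and choose a counterexample $h$ that is maximal under inclusion. Let $K$ be the component of $h$ containing $i$ and $j$. Let $w(K,h)=1$, with all other worths zero, and let $x(\cdot)=\varphi(w,\cdot)$ solve \CE{} and \EG$(p)$. By Lemma~\ref{lem:unique}, $x(f)=0$ whenever $h\not\subseteq f$.

Let $f\supseteq h$ and $kl\in h$. The threats between $k$ and $l$ at $f$ delete $kl$, so they lead to zero payoffs. Hence \eqref{eq:eg} gives $x_k(f)=x_l(f)$. It follows that $x_i(f)=x_j(f)$ for every network $f$, and that $x_i(h)=1/|K|$ by \CE. Equation \eqref{eq:eg} for the link $ij$ at $g$ now reads
\[
\sum_{f\supseteq h}\bigl[p_{ji}(g,f)-p_{ij}(g,f)\bigr]\,x_i(f)=0 .
\]
The terms with $f\ne h$ vanish by the maximality of $h$. So $p_{ji}(g,h)=p_{ij}(g,h)$, a contradiction.

(b) Suppose $p_{ji}(g,h)>0$ and $h\ne g_{-j}$. Then $j$ keeps a link to the rest of her component, which is connected without her and contains $i$. By (a), $p_{ij}(g,h)=p_{ji}(g,h)>0$. Thus $g\setminus h\subseteq g_i\cap g_j=\{ij\}$, that is, $h=g-ij$. The same argument applies with $i$ and $j$ exchanged. Since both players have another link, $g-ij$ differs from $g_{-i}$ and from $g_{-j}$, and the claim follows.
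\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textit{Existence and uniqueness.} These are Lemmas~\ref{lem:existence} and~\ref{lem:unique}.

\smallskip\noindent\textit{Necessity.}
Let $p$ be local and compatible, and fix a link $ij$. Let $A$ be any set of at least two links at $j$ that contains $ij$, and let $B$ be any such set at $i$. These sets exist because $n\ge3$. The network
\[
g=A\cup B\cup g^{N\setminus\{i,j\}}
\]
has $g_j=A$ and $g_i=B$, and it meets the assumptions of Lemma~\ref{lem:necessity}(b). By locality, whenever $j$'s links are $A$, her threat against $i$ severs only $ij$ with some probability $a(A)$ and severs all of $A$ otherwise. The same holds for $i$ with a probability $b(B)$, and $a(A)=b(B)$. Since $A$ and $B$ can be chosen independently, all these probabilities equal one number $\lambda_{ij}$. For a player whose only link is $ij$, the two threats coincide. Hence $p=p^\lambda$.

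\smallskip\noindent\textit{Distinct rules.}
Let $h$ be a network in which $i$ is isolated and $j$ is not. Let $w(C,f)=1$ if $i\in C$ and $h\subseteq f$, and $w(C,f)=0$ otherwise. Consider any compatible $p$ and its rule $\varphi$. Payoffs vanish at networks that do not contain $h$. At $h$, they are therefore equal within components, so $i$ gets $1$ and everybody else gets $0$. For $g=h\cup\{ij\}$, equation \eqref{eq:eg} becomes
\begin{equation}\label{eq:reveal}
\varphi_i(w,g)-\varphi_j(w,g)=p_{ji}(g,h).
\end{equation}
For $p=p^\lambda$, the right-hand side is $\lambda_{ij}$. So $\varphi^\lambda$ determines $\lambda$.

\smallskip\noindent\textit{Symmetry.}
By uniqueness, permuting the players in $\varphi^\lambda$ gives the rule for the permuted vector $\lambda$. By the previous step, $\varphi^\lambda$ is symmetric exactly if $\lambda$ is invariant under all permutations, that is, constant.
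\end{proof}

%% ============================================================
\section{Properties of the rules}\label{sec:properties}
%% ============================================================

\subsection{The BCE rule has a marginal-contribution formula}

For $\lambda\equiv0$, most terms of \eqref{eq:rule} can be summed. Fix $g$. For a coalition $K$, let $O(K)$ be the set of players outside $K$ who have no neighbor in $K$. Define a TU game on $K$ by
\[
v_K(A)=w\bigl(A,\,g|_{A\cup O(K)}\bigr),\qquad A\subseteq K .
\]
In this game the outside neighbors of $K$ have withdrawn, while more distant players keep their links with each other.

\begin{proposition}\label{prop:marginal}
With $K$ ranging over the coalitions that are connected in $g$ and contain $i$,
\begin{align}
\bce_i(w,g)&=\sum_{K}\frac1{|K|}\sum_{A\subseteq K}(-1)^{|K\setminus A|}\,v_K(A)\label{eq:bce-dividend}\\
&=\sum_{K}\ \sum_{A\subseteq K\setminus\{i\}}\frac{(-1)^{|K|-|A|-1}}{|K|}\,\bigl[v_K(A\cup\{i\})-v_K(A)\bigr].\notag
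\end{align}
\end{proposition}

\begin{proof}
For $\lambda\equiv0$, only the pairs $(K,h)$ with $h=g|_{V(K,h)}$ contribute to \eqref{eq:rule}, and only $f=h$ contributes to \eqref{eq:dividend}. Such a pair is given by a connected $K$ and a set $Y=V(K,h)\setminus K\subseteq O(K)$ in which every player has a neighbor in $Y$. Its dividend is
\[
\sum_{A\subseteq K}(-1)^{|K\setminus A|}\sum_{B\subseteq Y}(-1)^{|Y\setminus B|}\,w(A,\,g|_{A\cup B}).
\]
If $Y\subseteq O(K)$ contains a player with no neighbor in $Y$, the same expression is zero, because adding this player to $B$ changes only the sign. We may therefore sum over all $Y\subseteq O(K)$. By M\"obius inversion, only the term $B=O(K)$ survives, which gives \eqref{eq:bce-dividend}. Pairing $A$ with $A\cup\{i\}$ gives the second line.
\end{proof}

So each connected coalition shares its Harsanyi dividend in $v_K$ equally. Negative weights cannot be avoided in a formula of this kind.

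\begin{example}
Let $n=5$ and $g=\{12,23,34,45\}$. Let $w(\{1\},\{45\})=1$, with all other worths zero. For $i=1$, the nonzero terms of \eqref{eq:bce-dividend} come from $K=\{1,2\}$, $A=\{1\}$ and from $K=N$, $A=\{1,4,5\}$. Hence $\bce_1(w,g)=-\tfrac12+\tfrac15=-\tfrac3{10}$. Yet every difference $w(A\cup\{1\},h)-w(A,h')$ with $1\notin A$ is nonnegative. Thus the BCE rule is not an expected marginal contribution.
\end{example}

\subsection{The BCE rule balances exactly the links and the twins}

\citet{huettner2026} shows by example that \eqref{eq:bc} can fail for non-adjacent players. The basis tells us exactly when it does. Call two players \emph{twins} in $g$ if they have the same set of neighbors.

\begin{proposition}\label{prop:twins}
Fix $g$ and $i\ne j$. The BCE rule satisfies \eqref{eq:bc} for all $w$ if and only if $ij\in g$ or $i$ and $j$ are twins in $g$.
\end{proposition}

\begin{proof}
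It suffices to consider $w=u_{K,h}$ with $\lambda\equiv0$. Write $V=V(K,h)$. By \eqref{eq:support}, the difference $\bce_i(w,g)-\bce_i(w,g_{-j})$ equals $1/|K|$ if $g|_V=h$, $i\in K$, and $j\in V$, and it is zero otherwise. So \eqref{eq:bc} fails exactly if $g|_V=h$, both players lie in $V$, and just one of them, say $i$, lies in $K$.

In this situation $ij\notin g$, since otherwise $ij\in h$ and $j\in K$. Moreover, $j$ has a neighbor $k$ in $h$, and $ik\notin g$, since otherwise $ik,jk\in h$ and again $j\in K$. So $i$ and $j$ are neither linked nor twins. Conversely, suppose they are neither linked nor twins, say $jk\in g$ and $ik\notin g$. Then $K=\{i\}$ and $h=\{jk\}$ give a failure.
\end{proof}

By uniqueness, links and twins form the largest family of pairs, among those containing the links, on which balanced contributions can be imposed together with \CE. This also settles when there is a potential in the sense of \citet{hart1989}.

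\begin{corollary}
For $C\in N/g$, the following are equivalent.
\begin{enumerate}
\item[(a)] The graph $g|_C$ on $C$ is complete multipartite.
\item[(b)] For every $w$, the BCE rule satisfies \eqref{eq:bc} at $g$ for all pairs in $C$.
\item[(c)] For every $w$, there is a function $P\colon2^C\to\mathbb R$ with
\[
\bce_i(w,g_{-(C\setminus S)})=P(S)-P(S\setminus\{i\})\qquad\text{for all }i\in S\subseteq C.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
A graph is complete multipartite exactly if all non-adjacent vertices are twins, so (a) and (b) are equivalent by Proposition~\ref{prop:twins}. Substituting $P$ into \eqref{eq:bc} shows that (c) implies (b). Assume (a). It passes to induced subgraphs, so \eqref{eq:bc} holds at $g_{-(C\setminus S)}$ for all pairs in $S$. Let the members of $S$ enter one at a time, and let $P(S)$ be the sum of their BCE payoffs upon entry. By \eqref{eq:bc}, exchanging two consecutive entrants does not change this sum. So $P$ is well defined and satisfies (c).
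\end{proof}

\subsection{Transferable utility is not needed}

The model of \citet{myerson1980} allows non-transferable utility but no externalities. On networks, the two can be combined.

\begin{corollary}
For each embedded component $(C,g)$, let $U(C,g)$ be a nonempty, closed, proper subset of $\mathbb R^C$ that contains, with any vector, all componentwise smaller ones. For every $\lambda$, there is a unique family of payoff vectors $x(g)$ that satisfies the equations of \EG$(p^\lambda)$ and has $(x_i(g))_{i\in C}$ on the boundary of $U(C,g)$ for all $(C,g)$.
\end{corollary}

\begin{proof}
For $y\in\mathbb R^C$, the numbers $t$ with $y+t\mathbf 1\in U(C,g)$ form an interval $(-\infty,t^*]$, and smaller $t$ than $t^*$ give interior points. So the line meets the boundary exactly once. Uniqueness now follows as in Lemma~\ref{lem:unique}. For existence, take $x=\varphi^\lambda(w,\cdot)$ and choose the dividends of $w$ in order of increasing $|h|$. The dividend of $(K,h)$ shifts the payoffs of $K$ at $h$ by a common amount and changes no other payoff at a network with at most $|h|$ links. Choose it so that the boundary is reached.
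\end{proof}

\subsection{Non-local threats lead to further rules}\label{sec:nonlocal}

Lemma~\ref{lem:necessity}(b) shows that on $2$-connected networks even non-local threats must mix link deletion and withdrawal. One might expect the mixing probabilities to be constant too, at least for anonymous threats. This is false.

\begin{proposition}\label{prop:nonlocal}
Let $M$ be a positive, nondecreasing function on networks. Suppose that for each link $ij$, the increment $\beta_{ij}(g)=M(g)-M(g-ij)$, defined for $g\ni ij$, depends only on $g_{-\{i,j\}}$. Let either endpoint of $ij\in g$ delete only $ij$ with probability $M(g-ij)/M(g)$ and withdraw otherwise. This threat system is compatible.
\end{proposition}

\begin{proof}
We adapt the cycle-sum argument of \citet{huettner2026}, deleting links where he deletes players. Fix $w$, and suppose that payoffs $x(h)$ satisfying both axioms have been defined for all $h\subsetneq g$. After multiplication by $M(h)$, equation \eqref{eq:eg} for $ij\in h$ says that
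\[
R_{ij}(h)=M(h)\,(x_i-x_j)(h)-M(h-ij)\,(x_i-x_j)(h-ij)-\beta_{ij}(h)\bigl[x_i(h_{-j})-x_j(h_{-i})\bigr]
\]
is zero. Choose $x(g)$ so that \CE{} holds and $R_{ij}(g)=0$ on the links of a spanning forest.

Let $Z$ be the set of links of a cycle in $g$, and let $ij\in Z$. The residuals vanish at proper subnetworks, so
\[
R_{ij}(g)=\sum_{A\subseteq Z-ij}(-1)^{|A|}R_{ij}(g\setminus A)
=\sum_{A\subseteq Z}(-1)^{|A|}M(g\setminus A)\,(x_i-x_j)(g\setminus A).
\]
For the second equality, note that $\beta_{ij}(h)\,x_i(h_{-j})$ does not depend on whether $h$ contains the other link of $Z$ at $j$. These terms therefore cancel in pairs, and so do the terms $\beta_{ij}(h)\,x_j(h_{-i})$. When we sum around the oriented cycle, the right-hand side telescopes to zero. Applying this to the cycle closed by a non-forest link shows that the residual of this link vanishes as well.
\end{proof}

\begin{example}
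The number of matchings in $g$, counting the empty one, is an admissible function $M$. So is $M(g)=1+|g|$, which gives anonymous threats with deletion probability $|g|/(|g|+1)$. For the latter and $n\ge4$, apply \eqref{eq:reveal} with $i=3$ and $j=1$, first to $h=\{12\}$ and then to $h=\{12,24\}$. The payoff differences are $\tfrac23$ and $\tfrac34$. Under $\varphi^\lambda$, both equal $\lambda_{13}$. So this rule is not of the form $\varphi^\lambda$, and locality cannot be dropped from Theorem~\ref{thm:main}.
\end{example}

%% ============================================================
\section{Connection to non-cooperative bargaining}\label{sec:bargaining}
%% ============================================================

\citet{navarro2013} implement the Myerson value, under a convexity assumption, by bilateral negotiations over payoff differences in which a rejected proposer pays an announced price. We use this idea with general threats. In place of an assumption on $w$, the game has a fine that is never paid in equilibrium.

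Fix a compatible threat system $p$ with rule $\varphi$, and a number $\kappa>0$. Players are risk neutral and know $w$. For each network $g$, fix a spanning forest with links $e_1,\dots,e_s$. The game $\Gamma(g)$ has one round for each of these links. Round $k$, with $e_k=ij$ and $i<j$, runs as follows.
\begin{enumerate}
\item Player $i$ announces a price $b\in\mathbb R$.
\item Player $j$ decides which of the two is the proposer. The other is the responder.
\item The proposer names a number $\delta_k\in\mathbb R$, and the responder accepts or rejects.
\end{enumerate}
After a rejection, the proposer pays $b$ to the responder, pays the fine $\kappa\,(1+|b|+\sum_{l<k}|\delta_l|)$, and carries out her threat against the responder. All agreements lapse, and $\Gamma(h)$ is played on the resulting network $h$. If no proposal is rejected, in particular if $g=\emptyset$, then $g$ forms. The worth of each component is then divided so that, for each $k$, the payoff of the smaller endpoint of $e_k$ exceeds that of the larger one by $\delta_k$.

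\begin{proposition}\label{prop:bargaining}
For every $w$ and all sufficiently large $\kappa$, each game $\Gamma(g)$ has a subgame perfect equilibrium in pure strategies. In every such equilibrium, $g$ forms and the payoffs are $\varphi(w,g)$.
\end{proposition}

\begin{proof}
Use induction on $|g|$; payments made at earlier rejections are sunk. For $e_k=ij$, put
\[
r_i=\sum_hp_{ji}(g,h)\,\varphi_i(w,h),\qquad r_j=\sum_hp_{ij}(g,h)\,\varphi_j(w,h),\qquad\delta_k^*=r_i-r_j .
\]
By \eqref{eq:eg} and \CE, the agreements $\delta_1^*,\dots,\delta_s^*$ yield $\varphi(w,g)$. We show by backward induction on $k$ that after any agreements $\delta_1,\dots,\delta_{k-1}$, an equilibrium exists and every equilibrium continues with the agreements $\delta_k^*,\dots,\delta_s^*$.

Assume this for the later rounds. Agreeing on $\delta_k=\delta_k^*+t$ then gives $i$ and $j$ the payoffs
\[
y_i+\alpha t\qquad\text{and}\qquad y_j-(1-\alpha)t .
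\]
Here $\alpha\in(0,1)$ is the fraction of the component on $j$'s side of $e_k$ in the forest, and $y_i,y_j$ are affine in $\delta_1,\dots,\delta_{k-1}$. Since $y_i-y_j=\delta_k^*$, we may put $b^*=y_i-r_i=y_j-r_j$.

Rejecting gives the responder $r_i+b$ or $r_j+b$, respectively. So exactly one value of $t$ makes her indifferent. At this value, the proposer's gain from acceptance over rejection, before the fine, is an affine function of $(b,\delta_1,\dots,\delta_{k-1})$ that does not depend on $\kappa$. Only finitely many such functions occur over all networks, rounds, and proposers. Hence, for large $\kappa$, the proposer always strictly prefers acceptance of this offer to rejection. Offers that are better for the responder are accepted, and worse ones are rejected. The proposer can thus get arbitrarily close to her payoff from the indifference offer and cannot exceed it. So every equilibrium has this offer made and accepted, and such an equilibrium exists.

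If $b=b^*$, then $t=0$ whoever proposes. If $b>b^*$, player $j$ obtains $r_j+b>y_j$ by responding, so $t<0$. If $b<b^*$, she holds $i$ to $r_i+b<y_i$ by proposing, so again $t<0$. Since $j$ prefers smaller $t$, any $b\ne b^*$ leaves $i$ with less than $y_i$. Therefore $i$ announces $b^*$, and $\delta_k=\delta_k^*$.
\end{proof}

For $\lambda\equiv0$, a rejected proposer leaves the network and the outcome is the BCE rule, whatever forests are used. The worth function enters the affine functions in the proof only through their constant terms, and it does so linearly. A bound on $|w|$ is therefore enough to choose $\kappa$.

%% ============================================================
\section{Concluding remarks}\label{sec:conclusion}
%% ============================================================

Among local threats, fairness, balanced contributions, and their link-by-link mixtures are the only equal gains axioms compatible with component efficiency. Each determines its own rule, given by \eqref{eq:rule}.

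It matters that links are bilateral. Consider the conference structures of \citet{myerson1980}, where a withdrawing player cancels all conferences she belongs to, and take the conferences $\{1,2,3\}$ and $\{2,4\}$. Adding \eqref{eq:bc} for the ordered pairs $(1,2)$, $(2,3)$, and $(3,1)$ and using \CE{} gives
\[
w(\{1\},\{24\})-w(\{1\},\emptyset)=w(\{3\},\{24\})-w(\{3\},\emptyset).
\]
This fails in general, so with externalities there is no BCE rule for conference structures.

Two questions remain open. For non-local threats we have the necessary condition of Lemma~\ref{lem:necessity} and the additional family of Proposition~\ref{prop:nonlocal}, but no complete classification. We also do not know whether a monotonicity condition on $w$ would make the fine in Section~\ref{sec:bargaining} unnecessary.

\appendix
\section{Notation}

\begin{center}\small
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
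\hline
$g|_S$, $g_{-j}$, $g_j$ & links within $S$, links not at $j$, links at $j$\\
$w(X,g)$ & total worth of the components of $g$ inside $X$\\
$p_{ji}(g,h)$ & probability that $j$'s threat against $i$ turns $g$ into $h$\\
$\lambda_{ij}$, $\lambda^A$ & probability of deleting only $ij$; product of the $\lambda_e$ over $e\in A$\\
$V(K,h)$ & $K$ together with all players who have a link in $h$\\
$u_{K,h}$, $\Delta_w(K,h)$ & basis worth function and its coefficient in $w$\\
$O(K)$ & players outside $K$ with no neighbor in $K$\\
\hline
\end{tabular}
\end{center}

\end{document}
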